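\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\okv}{\mathcal{O}_K^{\vee}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{Sgn}}

\begin{document}

\title[Lifting problem over cubic and biquadratic fields]{A short solution of the lifting problem over totally real cubic and biquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that no totally real cubic or biquadratic field other than $\q(\zeta_7+\zeta_7^{-1})$ has a universal positive definite quadratic form with coefficients in $\z$. We give a short, self-contained proof of their theorem. It uses no lattices of $E$-type, no search through polynomials, and no tables of integral bases.
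\end{abstract}

\maketitle

\section{Introduction}

Lagrange's theorem on sums of four squares rarely survives the passage from $\z$ to the ring of integers $\ok$ of a totally real number field $K$. Over $\q(\sqrt5)$ three squares represent every totally positive integer, as Maa\ss{} \cite{M} discovered, but Siegel \cite{Sie} showed that no number of squares suffices when $K\ne\q,\q(\sqrt5)$. One can try instead an arbitrary \emph{$\z$-form}, by which we mean a positive definite form $\sum_{i\le j}a_{ij}x_ix_j$ with all $a_{ij}\in\z$. Such a form is \emph{universal over $\ok$} if every totally positive element of $\ok$ is its value at a vector with entries in $\ok$. The lifting problem is to find the fields over which some $\z$-form is universal.

Kala and Yatsyna \cite{KY} solved this problem for quadratic fields, and for fields of degree $3,4,5$ or $7$ whose codifferent is principal. They also found a universal $\z$-form over the cubic field $\q(\zeta_7+\zeta_7^{-1})$. Gil-Mu\~noz and Tinkov\'a \cite{GMT} treated simplest cubic fields, and Kim and Lee obtained the following result, which is the subject of this paper.

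\begin{thm}[{\cite[Theorem 1.3]{KL}}]\label{mainthm}
Let $K$ be a totally real cubic field or a real biquadratic field. If some $\z$-form is universal over $\ok$, then $K=\q(\zeta_7+\zeta_7^{-1})$.
\end{thm}

Kala and Yatsyna \cite{KY2} later settled all degrees up to $5$ by a computer search, which examines $2885$ polynomials in the cubic case. We do not reprove that more general result. For base fields other than $\q$, see \cite{KKL}.

Our proof keeps the plan of \cite{KL}. That plan rests on a criterion: if $K$ has a universal $\z$-form, $\alpha\in\ok$, and $\delta\alpha$ is totally positive of trace $1$ for some $\delta$ in the codifferent, then $\alpha$ is a unit. We replace the proof of the criterion and both of its applications by simpler arguments.

The criterion was obtained in \cite[Lemma 4.6]{KY} and \cite[Lemma 2.3]{KL} from Kitaoka's theorem that lattices of rank at most $43$ are of $E$-type \cite[Theorem 7.1.1]{Kit}. That theorem is used twice there: to produce units of all signatures, and to extract square roots. We observe that the trace one element $\delta\alpha$ already supplies the units. So only trace one ever has to be considered, and for this a single use of the inequality of arithmetic and geometric means is enough. As a by-product, the criterion holds in every degree. The reduction of the number of variables and the descent by square roots come from \cite[Proposition 3.1 and Lemma 4.6]{KY}, and bounding a trace by a determinant is also the first step of Kitaoka's theory.

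For cubic fields, Kim and Lee apply the criterion to the integer translates of a Euclidean shortest vector of $\ok/\z$, using two elements of trace zero in the codifferent. They find these by trigonometric estimates and then examine $24$ polynomials. We minimize instead the difference between the largest and the smallest conjugate, so that the two elements can be read off from the order of the conjugates. We also show that an integer lies between any two consecutive conjugates of the minimizer. This leaves just two minimal polynomials, and both define $\q(\zeta_7+\zeta_7^{-1})$. The identity \eqref{eqn:euler} behind this step is an instance of Euler's formula for dual bases, and is close in spirit to Yatsyna's use of interlacing polynomials \cite{Ya}.

For biquadratic fields, \cite{KL} goes through five types of integral bases. We use test elements of the same shape, but a pigeonhole argument in a group of order two replaces the case distinction.

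Section \ref{sec:prelim} contains the criterion. Section \ref{sec:quadratic} illustrates it on quadratic fields and records two facts for later use. Theorem \ref{mainthm} is the combination of Theorems \ref{thm:cubic} and \ref{thm:biquadratic}, proved in Sections \ref{sec:cubic} and \ref{sec:biquadratic}. Beyond the basic properties of traces and discriminants, the proofs use only Dirichlet's unit theorem and the conductor--discriminant formula.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Let $K$ be a totally real field of degree $d$, with real embeddings $\rho_1,\dots,\rho_d$, trace $\tr$, norm $N$ and discriminant $\Delta_K$. The \emph{signature} $\sgn(\alpha)$ of $\alpha\in K^\times$ is the list of signs of $\rho_1(\alpha),\dots,\rho_d(\alpha)$. We write $\alpha\succ0$ if $\alpha$ is totally positive. Thus $\delta\alpha\succ0$ means that $\sgn(\delta)=\sgn(\alpha)$.

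\subsection{Lattices in $K$}
For a subgroup $M$ of finite index in $\ok$, put
\[
M^\vee=\{\delta\in K:\tr(\delta M)\subseteq\z\}.
\]
The dual of a $\z$-basis $(m_i)$ of $M$ under the pairing $\tr(xy)$ is a $\z$-basis of $M^\vee$, and
\begin{equation}\label{eqn:index}
\det\big(\tr(m_im_j)\big)=[\ok:M]^2\Delta_K,\qquad [M^\vee:\okv]=[\ok:M].
\end{equation}
The \emph{codifferent} $\okv$ is an $\ok$-module.

\subsection{Two lemmas}

\begin{lem}\label{lem:square}
Let $\alpha\in\ok$ be represented over $\ok$ by a $\z$-form $Q$. If $\tr(\delta\alpha)=1$ for some totally positive $\delta\in\okv$, then $\alpha$ is a square in $\ok$.
\end{lem}

\begin{proof}
Write $\alpha=Q(v)$, and let $w=(w_1,\dots,w_k)^t$ be a $\z$-basis of the subgroup of $\ok$ generated by the entries of $v$. Then $v=Xw$ for an integer matrix $X$ of rank $k$. Hence $Q_0(y)=Q(Xy)$ is a $\z$-form in $k$ variables, and $\alpha=Q_0(w)$. Write $2Q_0(y)=y^tAy$, where $A$ is a positive definite symmetric integer matrix with even diagonal. The symmetric integer matrix $B=(\tr(\delta w_iw_j))$ is also positive definite, since $y^tBy=\tr\big(\delta(\sum y_iw_i)^2\big)>0$ for all nonzero $y\in\q^k$.

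The matrix $AB$ is similar to $A^{1/2}BA^{1/2}$, so its eigenvalues are positive. Their sum is $\sum_{i,j}A_{ij}B_{ij}=\tr(2\delta\alpha)=2$. The inequality of arithmetic and geometric means gives
\[
1\le\det A\cdot\det B\le(2/k)^k.
\]
Thus $k\le2$. If $k=2$, then $\det A=1$, which is impossible because $\det A$ has the form $4ac-b^2$. So $k=1$ and $\alpha=aw_1^2$ for a positive integer $a$. Finally, $a\tr(\delta w_1^2)=1$ forces $a=1$.
\end{proof}

\begin{lem}\label{lem:unit}
Suppose that some $\z$-form is universal over $\ok$. If $\alpha\in\ok$ and $\delta\in\okv$ satisfy $\delta\alpha\succ0$ and $\tr(\delta\alpha)=1$, then $\alpha$ is a unit.
\end{lem}

\begin{proof}
Let $x\succ0$ be a divisor of $\alpha$ in $\ok$. Then $\delta'=\delta\alpha/x$ is a totally positive element of $\okv$ with $\tr(\delta'x)=1$, and $x$ is represented by the universal form. By Lemma \ref{lem:square}, \emph{every totally positive divisor of $\alpha$ is a square in $\ok$}.

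In particular, totally positive units are squares, so the signature map $\ok^\times/(\ok^\times)^2\to\{\pm\}^d$ is injective. By Dirichlet's unit theorem both groups have order $2^d$. Hence there are units of all signatures.

If $\alpha$ is not a unit, choose a nonunit divisor $x$ of $\alpha$ with $|N(x)|$ least. Multiplying by a unit, we may assume that $x\succ0$. Then $x=y^2$, and $y$ is a nonunit divisor of $\alpha$ with $|N(y)|<|N(x)|$, a contradiction.
\end{proof}

\section{When $d=2$: the quadratic case}\label{sec:quadratic}

Let $D\ge5$ be the discriminant of a real quadratic field. The ring of integers of that field is $\z+\z\omega_D$, where
\[
\omega_D=\frac{c+\sqrt D}{2},\qquad c\in\{0,1\},\quad c\equiv D\pmod 2.
\]
We have $\sqrt D>c$, and the product of the two conjugates of $\omega_D$ is $(c-D)/4$. So in every totally real field containing $\sqrt D$,
\begin{equation}\label{eqn:omega}
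\sgn(\omega_D)=\sgn(\sqrt D),\qquad\text{and $\omega_D$ is a unit only if $D=5$.}
\end{equation}

If $K=\q(\sqrt D)$, then $\delta=1/\sqrt D$ satisfies $\tr(\delta)=0$ and $\tr(\delta\omega_D)=1$, and so lies in $\okv$. By Lemma \ref{lem:unit} and \eqref{eqn:omega}, a universal $\z$-form can exist only for $D=5$. This recovers \cite[Theorem 1.1]{KY}; compare \cite[Section 3]{KL}.

\section{When $d=3$: the cubic case}\label{sec:cubic}

In this section $K$ is a totally real cubic field, and we abbreviate $\rho_i(\alpha)$ to $\alpha_i$. Every $\alpha\in\ok\setminus\z$ generates $K$, so its conjugates $\alpha_1,\alpha_2,\alpha_3$ are distinct and irrational.

\begin{thm}\label{thm:cubic}
If some $\z$-form is universal over $\ok$, then $K=\q(\zeta_7+\zeta_7^{-1})$.
\end{thm}

The next lemma holds for every totally real cubic field. Its second part corresponds to the claim in the proof of \cite[Lemma 4.2]{KL}.

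\begin{lem}\label{lem:beta}
There are an element $\beta\in\ok$ and a numbering of the embeddings such that $\beta_1<\beta_2<\beta_3$ and the following hold.
\begin{enumerate}
\item Each of the intervals $(\beta_1,\beta_2)$ and $(\beta_2,\beta_3)$ contains an integer.
\item For every integer $n\in(\beta_1,\beta_3)$ there is $\delta\in\okv$ such that $\delta(\beta-n)$ is totally positive and has trace $1$.
\end{enumerate}
\end{lem}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Take $\beta$ as in Lemma \ref{lem:beta}. Both properties are preserved when an integer is added to $\beta$, so we may assume that $0<\beta_2<1$. Then (1) gives
\[
\beta_1<0<\beta_2<1<\beta_3.
\]
The minimal polynomial $f$ of $\beta$ has the signs $-,+,-,+$ on the four intervals into which its roots cut the real line. By (2) and Lemma \ref{lem:unit}, we have $|f(n)|=|N(\beta-n)|=1$ for every integer $n\in(\beta_1,\beta_3)$. Hence $f(0)=1$ and $f(1)=-1$. Likewise, $f(-1)$ is negative or equal to $1$, and $f(2)$ is positive or equal to $-1$. The values at $0$ and $1$ show that
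\[
f(x)=x^3+ax^2-(a+3)x+1
\]
for some $a\in\z$, and therefore
\[
-1\le f(2)=2a+3=f(-1)\le1.
\]
So $a=-1$ or $a=-2$. Let $g(x)=x^3+x^2-2x-1$ be the minimal polynomial of $\zeta_7+\zeta_7^{-1}$. Then $f(x)=-g(-x)$ in the first case and $f(x)=g(x-1)$ in the second. Thus $K$ is generated by a root of $g$, and each root of $g$ generates the Galois field $\q(\zeta_7+\zeta_7^{-1})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
The \emph{span} $s(\alpha)=\max_i\alpha_i-\min_i\alpha_i$ of $\alpha\in\ok$ depends only on the class of $\alpha$ in $\ok/\z\cong\z^2$. Only finitely many classes have span at most a given $C$, since each has a representative with all conjugates in $[0,C+1]$. Choose $\beta\in\ok\setminus\z$ of least span, and number the embeddings so that $\beta_1<\beta_2<\beta_3$.

As $s(m\alpha)=|m|s(\alpha)$ for $m\in\z$, the class of $\beta$ is primitive, so $\ok$ has a basis $1,\beta,\gamma$. Subtracting a multiple of $\beta$ from $\gamma$, we arrange that
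\[
0<\gamma_3-\gamma_1<\beta_3-\beta_1.
\]
The element $\gamma'=\beta-\gamma$ satisfies the same inequalities, and $1,\beta,\gamma'$ is also a basis. By the minimality of $s(\beta)$, we have $\gamma_2\notin[\gamma_1,\gamma_3]$ and $\gamma_2'\notin[\gamma_1',\gamma_3']$. Since $\gamma+\gamma'=\beta$ and $\beta_1<\beta_2<\beta_3$, the numbers $\gamma_2,\gamma_2'$ cannot both lie below their intervals, or both above. Exchanging $\gamma$ and $\gamma'$ if necessary, we obtain
\begin{equation}\label{eqn:order}
\gamma_2<\gamma_1<\gamma_3\qquad\text{and}\qquad\gamma_1'<\gamma_3'<\gamma_2'.
\end{equation}

Let $\delta,\delta'\in\okv$ be the elements dual to $\beta$ in these two bases, that is,
\[
\tr(\delta)=\tr(\delta\gamma)=0,\qquad\tr(\delta')=\tr(\delta'\gamma')=0,\qquad\tr(\delta\beta)=\tr(\delta'\beta)=1.
\]
The vector $(\delta_1,\delta_2,\delta_3)$ is orthogonal to $(1,1,1)$ and $(\gamma_1,\gamma_2,\gamma_3)$, so it is a nonzero multiple of $(\gamma_2-\gamma_3,\gamma_3-\gamma_1,\gamma_1-\gamma_2)$. The same holds for $\delta'$ and $\gamma'$. By \eqref{eqn:order},
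\begin{equation}\label{eqn:signs}
\sgn(\delta)=\pm(-,+,+),\qquad\sgn(\delta')=\pm(-,-,+).
\end{equation}

Let $f$ be the minimal polynomial of $\beta$, and put $t=\tr(\beta)-\tr(\delta\beta^2)\in\z$. For $\{i,j,k\}=\{1,2,3\}$ we have $f'(\beta_i)=(\beta_i-\beta_j)(\beta_i-\beta_k)$, whence
\begin{equation}\label{eqn:euler}
\delta_if'(\beta_i)=\sum_{l=1}^3\delta_l(\beta_l-\beta_j)(\beta_l-\beta_k)=\tr(\delta\beta^2)-\beta_j-\beta_k=\beta_i-t.
\end{equation}
Thus $\delta f'(\beta)=\beta-t$, and in the same way $\delta'f'(\beta)=\beta-t'$ for some $t'\in\z$. Multiplying \eqref{eqn:signs} by $\sgn(f'(\beta))=(+,-,+)$ gives
\[
\sgn(\beta-t)=\pm(-,-,+),\qquad\sgn(\beta-t')=\pm(-,+,+).
\]
Since $\beta_1<\beta_2<\beta_3$, both signs $\pm$ must be $+$, here and hence also in \eqref{eqn:signs}. Therefore $\beta_1<t'<\beta_2<t<\beta_3$, which proves (1).

For an integer $n$, both $\delta(\beta-n)$ and $\delta'(\beta-n)$ have trace $1$. By \eqref{eqn:signs}, the first is totally positive if $\beta_1<n<\beta_2$, and the second is totally positive if $\beta_2<n<\beta_3$. This proves (2).
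\end{proof}

\section{The biquadratic case}\label{sec:biquadratic}

Let $K$ be a real biquadratic field, and let $D,E,F$ be the discriminants of its three quadratic subfields. The conductor--discriminant formula \cite[Theorem 3.11]{Wa} states that the discriminant of a real abelian field is the product of the conductors of its Dirichlet characters. For $K$ these conductors are $1,D,E,F$, so $\Delta_K=DEF$.

\begin{thm}\label{thm:biquadratic}
No $\z$-form is universal over the ring of integers of a real biquadratic field $K$.
\end{thm}

\begin{proof}
At most one of the three discriminants equals $5$, so we may name them so that $5<D<E$. Let $M=\z+\z\omega_D+\z\omega_E+\z\omega_F$. A rational change of basis of determinant $1$ takes $1,\omega_D,\omega_E,\omega_F$ to $1,\frac12\sqrt D,\frac12\sqrt E,\frac12\sqrt F$, whose Gram matrix for the trace pairing is $\operatorname{diag}(4,D,E,F)$. Its determinant is $4\Delta_K$, so $[M^\vee:\okv]=2$ by \eqref{eqn:index}.

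Put $\delta_D=1/(2\sqrt D)$ and $\delta_E=1/(2\sqrt E)$. Then $\tr(\delta_D\omega_D)=1$, while $\delta_D$ is orthogonal to the other three basis elements of $M$. The same holds with $E$ in place of $D$. Hence $\delta_D,\delta_E\in M^\vee$. Since $M^\vee/\okv$ has order $2$, at least one of the pairs
\[
(\delta,\alpha)=(\delta_D,\omega_D),\qquad(\delta_E,\omega_E),\qquad(\delta_D+\delta_E,\omega_D)
\]
has $\delta\in\okv$. Each pair satisfies $\tr(\delta\alpha)=1$. Each also satisfies $\delta\alpha\succ0$ by \eqref{eqn:omega}; for the third, note that $D<E$ implies $\sgn(\delta_D+\delta_E)=\sgn(\delta_D)$. If a universal $\z$-form existed, then $\omega_D$ or $\omega_E$ would be a unit by Lemma \ref{lem:unit}, contrary to \eqref{eqn:omega}.
\end{proof}

\end{document}
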